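\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SoS}{\mathrm{SoS}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Tight sum-of-squares bounds for symmetric formulations\\ and for Min-Knapsack with cover inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurpisz, Lepp\"anen and Mastrolilli showed that a symmetric solution of the Sum-of-Squares (SoS) hierarchy at level $t$ can be checked against $t+1$ families of univariate polynomials. We prove that the first $O(1+t^2/n)$ families suffice, up to an exponentially small perturbation of the solution. Conversely, every polynomial that is nonnegative on $\{0,\dots,n\}$ and on the real interval $[m,n-m]$ has an exact SoS certificate on the hypercube with degree overhead $O(\sqrt{nm})$, and this is optimal.

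As the main application we determine the number of rounds needed to bring the integrality gap of \textsc{Min-Knapsack} with cover inequalities down to $1+\eps$ on all instances with $n$ items. Up to constant factors it is $\min\{n,1+\sqrt{(1-\eps)n/\eps}\}$, for every $0<\eps<1$. We also find the order of the SoS rank of $(|x|-j+1)(|x|-j)$, of the Bienstock--Zuckerberg set cover instance, and of unweighted \textsc{Min-Knapsack} for every demand.
\end{abstract}

\section{Introduction}

Much of what is known about the limits of the Sum-of-Squares (SoS)/Lasserre hierarchy~\cite{Las01,Par00} comes from $0/1$ problems that are invariant under permutations of the variables. The first examples were the linear lower bounds of Grigoriev~\cite{Gri01} for \textsc{Knapsack} and of Laurent~\cite{Lau03a} for \textsc{Max-Cut}. Kurpisz, Lepp\"anen and Mastrolilli~\cite{KLM} derived these bounds from a general theorem: a symmetric solution is positive semidefinite at level $t$ if it is nonnegative on $t+1$ families of univariate test polynomials. The family of order $h$ consists of polynomials that vanish at the first $h$ and the last $h$ points of $\{0,\dots,n\}$ and are nonnegative in between. The dual statement was found independently by Blekherman (see~\cite{LPWY}). In~\cite{KLM} the theorem is used to show that \textsc{Min-Knapsack} with cover inequalities~\cite{Wol75,CFLP} retains its integrality gap of $2$ for $\log^{1-\delta}n$ rounds.

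Later work narrowed the range of the rank for the standard symmetric problems, but left gaps. Write $|x|=\sum_ix_i$. For the quadratic $(|x|-j+1)(|x|-j)$ with $2\le j\le n/2$, Lee, Prakash, de Wolf and Yuen~\cite{LPWY} proved the lower bound $\Omega(\sqrt{nj})$, and Kurpisz, Potechin and Wirth~\cite{KPW} the upper bound $O(\sqrt{nj}\log n)$. The cover inequalities of the instance in~\cite{KLM} form a set cover problem of Bienstock and Zuckerberg~\cite{BZ04}, whose rank is known to be $\Omega(\sqrt n)$~\cite{Kur19} and $O(\sqrt n\log n)$~\cite{KPW}. The problem $\min\{|x|:|x|\ge q\}$ goes back, for $q=1/2$, to a question of Laurent~\cite{Lau03}. The best bounds for general $q$ are due to Kurpisz, Slot and Zaytsev~\cite{KSZ}. If $q<\lfloor n/2\rfloor$ has fractional part $0<\delta\le 1/2$, they show that the rank is
\[
\Omega\bigl(q+\min\{n,\sqrt{n\log(1/\delta)}\}\bigr)\qquad\text{and}\qquad O\bigl(\sqrt{n\lfloor q\rfloor}\log n+\sqrt n\log(1/\delta)\bigr).
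\]

In this paper we sharpen the theorem of~\cite{KLM} in two directions that meet at the same scale (Theorem~\ref{thm:main}). Informally, level $t$ of the hierarchy detects that $|x|$ is an integer within distance about $t^2/n$ of $0$ and $n$. Farther inside it treats $|x|$ as a real variable, up to an exponentially small error. The first half of this statement gives certificates, and the second half gives lower bounds. Together they close all three gaps above (Corollary~\ref{cor:quad} and Section~\ref{sec:further}).

Our main application concerns arbitrary instances of \textsc{Min-Knapsack} with cover inequalities, with no symmetry and no bound on the size of the data (Theorem~\ref{thm:kc}). The worst-case gap is $2-o(1)$ if and only if $t=o(\sqrt n)$. For $\eps\le1/2$, the number of rounds needed for a gap of $1+\eps$ is $\Theta(\min\{n,\sqrt{n/\eps}\})$. We know of no earlier result that improves the factor $2$ on all instances with $o(n)$ rounds. For comparison, $O(1/\eps)$ rounds suffice for the maximization version of \textsc{Knapsack}~\cite{KMN}.

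Several ingredients come from earlier work. Damping a falling factorial by Chebyshev polynomials, and moving roots to integers by convexity, are used in~\cite{KPW}. We replace the single scale used there by a product over $m$ scales, an idea familiar from polynomial approximation of symmetric functions and from repeated Grover search~\cite{KLS,dW08,She18}, and we combine it with interpolation. Our lower bounds split the test polynomials by order as in~\cite{LPWY}, and estimate the part of high order by the method of~\cite{KSW,ASW}. All our bounds are tight up to absolute constants, which we do not determine.

\section{The SoS hierarchy}\label{sec:sos}

Let $N=\{1,\dots,n\}$. For $S\subseteq N$ put $x^S=\prod_{i\in S}x_i$ and $|x_S|=\sum_{i\in S}x_i$, and let $\mathbf 1_S$ be the indicator vector of $S$. Polynomials in $x$ are regarded as functions on $\{0,1\}^n$. We write $\ff kh=k(k-1)\cdots(k-h+1)$. All implied constants are absolute.

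Let $\Sigma_t$ be the cone of sums of squares of polynomials of degree at most $t$. For a polytope $K=\{x\in[0,1]^n:g_i(x)\ge0\text{ for all }i\}$ with linear $g_i$, put
\[
\cC_t=\Sigma_{t+1}+\sum_i g_i\,\Sigma_t .
\]
A solution of $\SoS_t(K)$ is a linear functional $L(f)=\sum_{I\subseteq N}y_If(\mathbf 1_I)$ with $L(1)=1$ that is nonnegative on $\cC_t$. This is Definition~1 of~\cite{KLM}. The \emph{value} $\val_t$ for a linear objective $f$ is the minimum of $L(f)$. The \emph{rank} is the least $t$ for which $\val_t$ equals the integer optimum; it is at most $n$. The identity
\[
2\pm2x^Sx^T=(x^S\pm x^T)^2+(1-x^S)^2+(1-x^T)^2
\]
shows that $1$ is interior to $\cC_t$ among the functions of degree at most $2t+2$. Hence, by separation,
\begin{equation}\label{eq:duality}
\val_t=\sup\{\gamma: f-\gamma\in\cC_t\}.
\end{equation}

We use the following standard facts without comment. We have $\Sigma_s\Sigma_t\subseteq\Sigma_{s+t}$ and $\Sigma_s\cC_t\subseteq\cC_{s+t}$. A nonnegative function of $r$ variables lies in $\Sigma_r$, and a nonnegative linear function lies in $\Sigma_1$. By Farkas' lemma, a linear function that is nonnegative on $K\ne\emptyset$ lies in $\cC_0$. Averaging a polynomial of degree $d$ over all permutations of the variables gives $P(|x|)$ for a univariate $P$ of degree at most $d$, its \emph{symmetrization}. The symmetrization of an element of $\Sigma_t$ lies in
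\[
\cU_t=\{P\in\R[k]:\deg P\le 2t,\ P(|x|)\in\Sigma_t\}.
\]
If $P\in\cU_t$, then $P(|x_B|)\in\Sigma_t$ for every $B\subseteq N$. The next fact is also well known (cf.~\cite{LPWY,KPW}).

\begin{lemma}\label{lem:zeros}
Let $0\le h<n$. If $G\in\R[k]$ vanishes at $0,\dots,h-1$ and is nonnegative on $[h,n]$, then $G(|x|)\in\Sigma_t$ for $t=(\deg G+h)/2+1$.
\end{lemma}
\begin{proof}
Write $G=\ff khV$, so that $V\ge0$ on $[h,n]$. By the Markov--Luk\'acs theorem, $V$ equals $s+(k-h)(n-k)s'$ or $(k-h)s+(n-k)s'$, where $s,s'$ are sums of squares and each summand has degree at most $\deg V$. Now use $\ff kh(k-h)=\ff k{h+1}$, $\ff{|x|}{h}=h!\sum_{|S|=h}x^S\in\Sigma_h$ and $n-|x|\in\Sigma_1$.
\end{proof}

\section{The main technical theorem}\label{sec:main}

A \emph{test polynomial} of level $t$ and order $h$ is a polynomial of degree at most $2t$ that vanishes on $\{0,\dots,h-1\}\cup\{n-h+1,\dots,n\}$ and is nonnegative on $[h-1,n-h+1]\cap[0,n]$. We use the theorem of~\cite{KLM} in Blekherman's form~\cite{LPWY}: if $t\le n/2$, then every $P\in\cU_t$ can be written as
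\begin{equation}\label{eq:blek}
P=\sum_{h=0}^tG_h,\qquad G_h(k)=\ff kh\,\ff{(n-k)}h\,s_h(k),
\end{equation}
where $s_h$ is a univariate sum of squares of degree at most $2(t-h)$. Each $G_h$ is a test polynomial of order $h$ and is nonnegative on $\{0,\dots,n\}$. Put $\|P\|=\max_{k\in\{0,\dots,n\}}|P(k)|$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for all $n$.
\begin{enumerate}
\item[(a)] Let $m\ge1$ be an integer. If $P\in\R[k]$ is nonnegative on $\{0,\dots,n\}$ and on the real interval $[m,n-m]$, then $P(|x|)\in\Sigma_t$ for $t=\frac12\deg P+36\sqrt{nm}$.
\item[(b)] Let $1\le t\le n/2$ and $m\ge0$ be integers with $\rho:=Ct^2/(n(m+1))\le1$. For every $P\in\cU_t$, the polynomial $P+\rho^{m+1}\|P\|$ is a sum of test polynomials of level $t$ and order at most $m$.
\end{enumerate}
\end{theorem}

The term $\sqrt{nm}$ in (a) is optimal for $2\le m\le n/2$, by Corollary~\ref{cor:quad}. Some error term is needed in (b) when $t\ge2$ and $m<t$, because $\ff kt\in\cU_t$ is negative on $(t-2,t-1)$.

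To compare with~\cite{KLM} we state the matrix form. Let $Z_I$ be the vector with entries $x^J(\mathbf 1_I)$ for $|J|\le t$. For $z\in\R^{n+1}$ put
\[
\mathbf M_t(z)=\sum_{I\subseteq N}z_{|I|}Z_IZ_I^\top,\qquad \langle z,P\rangle=\sum_{k=0}^n\binom nkz_kP(k).
\]
Theorem~1 of~\cite{KLM} says that $\mathbf M_t(z)\succeq0$ if $\langle z,G\rangle\ge0$ for the test polynomials of all orders $h\le t$.

\begin{corollary}\label{cor:matrix}
Let $\langle z,1\rangle=1$.
\begin{enumerate}
\item[(a)] If $\mathbf M_t(z)\succeq0$, then $\langle z,P\rangle\ge0$ for every $P$ as in Theorem~\ref{thm:main}(a) of degree at most $2t-72\sqrt{nm}$.
\item[(b)] Let $t,m,\rho$ be as in Theorem~\ref{thm:main}(b). If $\langle z,G\rangle\ge0$ for the test polynomials of level $t$ and order at most $m$, then $\mathbf M_t(z+w)\succeq0$ for some $w\ge0$ with $\langle w,1\rangle=\rho^{m+1}$.
\end{enumerate}
\end{corollary}
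\begin{proof}
By symmetrization, $\mathbf M_t(z)\succeq0$ if and only if $\langle z,P\rangle\ge0$ on $\cU_t$. This gives (a). In (b), Theorem~\ref{thm:main} gives $\langle z,P\rangle+\rho^{m+1}\max_{k\in\{0,\dots,n\}}P(k)\ge0$ on $\cU_t$. Apply the minimax theorem to the closure of $\{P\in\cU_t:\sum_{k=0}^nP(k)=1\}$, which is compact and convex. It yields a probability vector $\nu$ such that $\langle z,P\rangle+\rho^{m+1}\sum_k\nu_kP(k)\ge0$ for all $P\in\cU_t$. Take $w_k=\rho^{m+1}\nu_k/\binom nk$.
\end{proof}

Theorem~\ref{thm:main} rests on the next two lemmas, which the applications also use directly. The proofs of the theorem and of both lemmas are in Section~\ref{sec:proof}. Put
\[
\beta_M(u)=\prod_{r=1}^M\Bigl(1+\frac ur\Bigr).
\]

\begin{lemma}\label{lem:damp}
For every real $r\in[1,n]$ there is a polynomial $D_r$ of degree at most $2\sqrt{n/r}$ with $D_r(0)=1$ and $|D_r(u)|\le r/(r+u)$ on $[0,n]$. Consequently, for $1\le M\le n$ the polynomial $\Phi_M=\prod_{r=1}^MD_r$ has degree at most $4\sqrt{nM}$, and it satisfies $\Phi_M(0)=1$ and $|\Phi_M|\le1/\beta_M$ on $[0,n]$.
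\end{lemma}

\begin{lemma}\label{lem:extra}
There is an absolute constant $C_0\ge32$ such that the following hold for all integers $t\ge1$ and $a\in\{0,1,2\}$.
\begin{enumerate}
\item[(a)] Let $h\ge\max\{1,a\}$ and $t^2/(nh)\le\rho\le1/64$. Suppose that $G$ has degree at most $2t$, vanishes at $0,\dots,h-1$, and satisfies $|G(k)|\le k^a$ for all integers $k\in[4h,n]$. Then
\[
|G(\omega)|\le|\ff\omega h|\,C_0^h\,(\rho/h)^{h-a}\qquad\text{for }\omega\in[0,4h].
\]
\item[(b)] Let $0<\omega\le n/2$, $j=\lceil\omega\rceil$ and $t^2/(nj)\le\rho\le1/64$. If $P\in\cU_t$ and $P(k)\le k^a$ for all integers $k\in[4j,n]$, then
\[
P(\omega)\ge-(j-\omega)\,C_0^{j+1}\rho^{j+1-a}.
\]
\end{enumerate}
\end{lemma}

Part (a) uses a theorem of Coppersmith and Rivlin~\cite{CR92}, in the form quoted in~\cite[Theorem~8]{KSW}. There are absolute constants $\alpha_1,\alpha_2\ge1$ such that a polynomial $V$ of degree at most $d\le n'$ with $|V|\le1$ on $\{0,\dots,n'\}$ satisfies $|V|\le\alpha_1e^{\alpha_2d^2/n'}$ on $[0,n']$. Outside the interval $V$ grows no faster than the Chebyshev polynomial $T_d$, and $T_d(1+2v)\le e^{2d\sqrt v}$ for $v\ge0$. Therefore
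\begin{equation}\label{eq:growth}
|V(-y)|\le\alpha_1\exp\bigl(\alpha_2d^2/n'+2d\sqrt{y/n'}\bigr)\qquad\text{for }y\ge0 .
\end{equation}

\section{Symmetric quadratic functions}

Let $Q_j(k)=(k-j+1)(k-j)$. For odd $n$ and $j=(n+1)/2$, the inequality $Q_j(|x|)\ge0$ is the bound on the maximum cut of the complete graph studied in~\cite{Lau03a,KLM}. The following removes the logarithmic factor from the upper bound of~\cite{KPW}. The lower bound is due to~\cite{LPWY}.

\begin{corollary}\label{cor:quad}
For $2\le j\le n-1$, the least $t$ with $Q_j(|x|)\in\Sigma_t$ is $\Theta(\sqrt{j(n-j)})$.
\end{corollary}
\begin{proof}
Replacing $x$ by $\mathbf 1_N-x$ if necessary, assume $j\le(n+1)/2$. Theorem~\ref{thm:main}(a) with $m=j$ gives $t\le1+36\sqrt{nj}$. Conversely, let $Q_j\in\cU_t$ and $\rho=t^2/(nj)$. If $\rho\le1/64$, then Lemma~\ref{lem:extra}(b) with $a=2$ and $\omega=j-\frac12$ gives $\frac14\le\frac12(C_0^3\rho)^{j-1}$. In either case $\rho=\Omega(1)$.
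\end{proof}

\section{Min-Knapsack with cover inequalities}\label{sec:kc}

An instance of \textsc{Min-Knapsack} has $n$ items with costs $c_j\ge0$ and profits $p_j>0$, and a demand $0<b\le p(N)$. The goal is a set of items of least cost whose profit is at least $b$. We write $c(A)$ and $p(A)$ for the cost and the profit of a set $A$. The polytope $LP^+\subseteq[0,1]^n$ is defined by the cover inequalities
\[
\sum_{j\notin A}\min\{p_j,\,b-p(A)\}\,x_j\ge b-p(A)\qquad\text{for all }A\subseteq N\text{ with }p(A)<b .
\]
Carr, Fleischer, Leung and Phillips~\cite{CFLP} proved that $c\cdot x\ge\mathrm{OPT}/2$ on $LP^+$, where $\mathrm{OPT}$ is the integer optimum. Let $t(n,\eps)$ be the least $t$ such that the value of $\SoS_t(LP^+)$ is at least $\mathrm{OPT}/(1+\eps)$ on every instance with $n$ items.

\begin{theorem}\label{thm:kc}
Uniformly for $n\ge1$ and $0<\eps<1$,
\[
1+t(n,\eps)=\Theta\Bigl(\min\Bigl\{n,\ 1+\sqrt{\frac{(1-\eps)\,n}{\eps}}\Bigr\}\Bigr).
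\]
\end{theorem}

\subsection{Overview of the proof}

\paragraph{The hard instances.} We take unit costs and profits and a demand $q$ slightly above an integer $m$. We symmetrize a certificate and evaluate it at $|x|=q$. By Lemma~\ref{lem:extra}, the terms that could exploit integrality are negligible there unless $t=\Omega(\sqrt{nm})$. The result is the following bound.

\begin{lemma}\label{lem:lower}
Let $C_1=7C_0^3$, $1\le m<n$ and $0<\delta<1$. The instance with unit costs and profits and demand $q=m+\delta$ has $\mathrm{OPT}=m+1$ and
\[
\val_t\le m+\delta+\Bigl(\frac{C_1(t+m)^2}{nm}\Bigr)^m .
\]
\end{lemma}

The instance of~\cite{KLM} is the case $m=1$, $\delta=1/(n-1)$. Its gap is therefore $2-O((t+1)^2/n)$.

\paragraph{The certificates.} For the upper bound we would like to condition on the set of expensive items in the solution, as in the disjunctive formulation of~\cite{BM12}. For packing problems the decomposition theorem of~\cite{KMN} allows this, because the constraints forbid large sets. In a covering problem large sets are feasible, and are only penalized by the objective. The next lemma shows that such a penalty is enough, at the price of $\sqrt{nm}$ rounds in place of $m$. It holds for every polytope $K$.

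\begin{lemma}\label{lem:local}
Let $B\subseteq N$, $1\le m\le n$ and $\Lambda\ge\lambda>0$. Suppose that a polynomial $f$ satisfies
\begin{enumerate}
\item[(i)] $f-\lambda(|x_B|-m)\in\cC_s$, and
\item[(ii)] $x^S\bigl(f+\Lambda|x_{B\setminus S}|\bigr)\in\cC_s$ for every $S\subseteq B$ with $|S|<m$.
\end{enumerate}
Then $f\in\cC_t$ for some $t=s+O\bigl(\sqrt{n(m+\log(\Lambda/\lambda))}\bigr)$.
\end{lemma}

The cover inequalities provide (ii) with a ratio $\Lambda/\lambda$ that does not depend on the profits. This comes from the following variant of the threshold rounding of~\cite{CFLP}.

\begin{lemma}\label{lem:round}
Assume $\mathrm{OPT}=1$. Let $\theta,\eta\in(0,1)$, $B=\{j:c_j>\theta\}$ and $S\subseteq B$. Every $x\in LP^+$ satisfies
\[
c(S)+\sum_{j\notin B}c_jx_j+\frac1\eta|x_{B\setminus S}|\ \ge\ (1-\theta)(1-\eta).
\]
\end{lemma}
\begin{proof}
We may assume $|x_{B\setminus S}|<\eta$. Let $A=S\cup\{j\notin B:x_j\ge1-\eta\}$ and $R=N\setminus(A\cup B)$, and put $z_j=x_j/(1-\eta)\le1$ for $j\in R$. We claim that $\sum_{j\in R}p_jz_j\ge b-p(A)$. This is trivial if $p(A)\ge b$. Otherwise it follows from the cover inequality for $A$, in which the items of $B\setminus S$ contribute at most $\eta(b-p(A))$.

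Thus $z$ is feasible for the linear program that covers $b-p(A)$ by fractions of the items in $R$. An optimal vertex of this program has at most one fractional coordinate, and rounding it up costs at most $\theta$. Hence
\[
1\le c(A)+\sum_{j\in R}c_jz_j+\theta\le c(S)+\frac1{1-\eta}\sum_{j\notin B}c_jx_j+\theta ,
\]
which implies the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kc}}

\paragraph{Lower bound.} We may assume $n\ge8C_1$, since $1+t(n,\eps)\ge1$. Let $t=t(n,\eps)$. If $\eps>1/4$, apply Lemma~\ref{lem:lower} with $m=1$ and let $\delta\to0$. This gives $C_1(t+1)^2/n\ge(1-\eps)/(1+\eps)$, as required.

If $\eps\le1/4$, take $m=\lfloor\min\{1/(4\eps),n/(8C_1)\}\rfloor\ge1$. Then $\val_t\ge(m+1)(1-\eps)\ge m+\frac12$ for every $\delta$. Letting $\delta\to0$ in Lemma~\ref{lem:lower} gives $t+m\ge\sqrt{nm/(2C_1)}$. Since $m\le n/(8C_1)$, it follows that
\begin{equation}\label{eq:sqrtnm}
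t\ge\sqrt{nm/(8C_1)} ,
\end{equation}
which is $\Omega(\min\{n,\sqrt{n/\eps}\})$.

\paragraph{Upper bound for $1-\eps\ge1/48000$.} Scale the costs so that $\mathrm{OPT}=1$; there is nothing to prove if $\mathrm{OPT}=0$. Since $n$ rounds always suffice, it is enough to show $t(n,\eps)=O(\sqrt{nm})$ for $m=\lceil4/\eps\rceil$, and we may assume $m\le n$. Put
\[
B=\{j:c_j>1/m\},\qquad f=c\cdot x-(1-1/m)^2,\qquad\lambda=1/m,\qquad\Lambda=m .
\]
The linear function $f-\lambda(|x_B|-m)$ has nonnegative coefficients, so condition (i) of Lemma~\ref{lem:local} holds. For $S\subseteq B$ with $|S|<m$ we have
\[
x^S\bigl(f+m|x_{B\setminus S}|\bigr)=x^S\Bigl(c(S)+\sum_{j\notin B}c_jx_j+m|x_{B\setminus S}|-(1-1/m)^2\Bigr)+x^S\sum_{j\in B\setminus S}c_jx_j .
\]
This lies in $\cC_m$ by Lemma~\ref{lem:round} with $\theta=\eta=1/m$, so (ii) holds with $s=m$. Hence $f\in\cC_t$ for some $t=O(\sqrt{nm})$, and $\val_t\ge(1-1/m)^2\ge1-\eps/2\ge1/(1+\eps)$.

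\paragraph{Upper bound for $1-\eps<1/48000$.} Again let $\mathrm{OPT}=1$, and assume $n\ge64$. Put $B=\{j:c_j>1/3\}$, $k=|x_B|$ and $f=c\cdot x-\frac12$. We claim that the four functions
\begin{equation}\label{eq:four}
f,\qquad 3f+\tfrac32-k,\qquad f-\tfrac1{10}+10k,\qquad k\bigl(f-\tfrac16\bigr)
\end{equation}
lie in $\cC_1$. For the first this is the bound of~\cite{CFLP}. The second has nonnegative coefficients. For the third use Lemma~\ref{lem:round} with $S=\emptyset$, $\theta=\frac13$ and $\eta=\frac1{10}$.

For the fourth, note that $\sum_{i\ne j}c_ix_i\ge(1-c_j)/2$ on $LP^+$ for every $j$. This is trivial if $c_j\ge1$. Otherwise $p_j<b$, and we apply~\cite{CFLP} to the instance with items $N\setminus\{j\}$ and demand $b-p_j$. Its optimum is at least $1-c_j$, and its cover inequalities are those of $LP^+$ with $j\in A$. Multiplying by $x_j$ gives $x_j(f-c_j/2)\in\cC_1$. Summing over $j\in B$ proves the claim.

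Let $r=\min\{n,1/(750(1-\eps))\}\ge64$ and $\sigma=D_r^2$. On $[0,n]$ we have $0\le\sigma\le1$ and $k\sigma(k)\le r$. Markov's inequality gives $|\sigma'|\le(\deg\sigma)^2/n\le16/r$ there, so also $\sigma(k)\ge1-16k/r$. By Lemma~\ref{lem:zeros} with $h=0$, the functions
\[
\sigma,\qquad1-\sigma,\qquad r-k\sigma,\qquad\sigma-1+16k/r
\]
are sums of squares of degree $O(\sqrt{n/r})$. Choose $t=O(\sqrt{n/r})$ so that they and their products with the functions~\eqref{eq:four} lie in $\cC_t$.

Let $L$ be a solution of $\SoS_t(LP^+)$ and $v=L(f)$. We show that $v\ge1/(1500r)$, and may assume $v\le1/100$. Then $L(k)\le3v+\frac32\le2$, and so $L(\sigma)\ge1-32/r\ge\frac12$. The third function in~\eqref{eq:four}, multiplied by $\sigma$, gives
\[
10L(k\sigma)\ge\tfrac1{10}L(\sigma)-L(\sigma f)\ge\tfrac1{20}-v\ge\tfrac1{25}.
\]
The fourth then gives $rv\ge L(k\sigma f)\ge\frac16L(k\sigma)\ge\frac1{1500}$. Therefore the gap is at most
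\[
\frac2{1+1/(750r)}\le2-\frac1{750r}\le1+\eps ,
\]
and $t=O(1+\sqrt{(1-\eps)n})$. \qed

\subsection{Proof of Lemma~\ref{lem:lower}}

Put $T=t+m$ and $\rho=T^2/(nm)$. We may assume $C_1\rho<1$, since $\val_t\le m+1$. Then $\rho\le1/64$ and $m\le T\le n/64$; in particular $q\le n/2$. By~\eqref{eq:duality} it suffices to bound every $\gamma\ge0$ with $|x|-\gamma\in\cC_t$.

The cover inequality for $|A|<m$ is the sum of $|x|-q\ge0$ and the inequalities $1-x_j\ge0$ for $j\in A$. For $|A|=m$ it is a positive multiple of $|x_{N\setminus A}|-1\ge0$, and
\[
|x_{N\setminus A}|-1=(|x|-m)-x^A+e_A,\qquad e_A=(m-|x_A|)-(1-x^A).
\]
Here $e_A$ is a nonnegative function of $m$ variables, so $e_A\in\Sigma_m$. Hence there are $s_0\in\Sigma_T$ and $s_1,s_A\in\Sigma_t$ such that
\[
|x|-\gamma=s_0+(|x|-q)s_1+(|x|-m)\sum_{|A|=m}s_A-\sum_{|A|=m}x^As_A .
\]
Let $S_0$, $S_1$, $U$ and $W$ be the symmetrizations of $s_0$, $s_1$, $\sum_As_A$ and $\sum_Ax^As_A$. Then
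\begin{equation}\label{eq:ident}
k-\gamma=S_0(k)+(k-q)S_1(k)+(k-m)U(k)-W(k).
\end{equation}
This is an identity of polynomials, because both sides have degree at most $2T\le n$. We have $S_0,U\in\cU_T$. The polynomial $W$ vanishes at $0,\dots,m-1$, and $0\le W\le U$ on $\{0,\dots,n\}$.

For integers $k\in[4m,n]$, the right side of~\eqref{eq:ident} is the sum of the nonnegative terms $S_0$, $(k-q)S_1$, $(k-m-1)U$ and $U-W$. Thus $S_0(k)\le k$ and $W(k)\le U(k)\le k/(k-m-1)\le2$. Apply Lemma~\ref{lem:extra} at level $T$ with $\omega=q$: part (b) to $S_0$ and $U/2$, and part (a) with $h=m$ to $W/2$. Since $\ff qm\le(m+1)!\le2m^m$, we get
\[
S_0(q)\ge-C_0^{m+2}\rho^{m+1},\qquad U(q)\ge-2C_0^{m+2}\rho^{m+2},\qquad|W(q)|\le4(C_0\rho)^m .
\]
Setting $k=q$ in~\eqref{eq:ident} now gives
\[
\gamma-q=-S_0(q)-\delta U(q)+W(q)\le7C_0^{m+2}\rho^m\le(C_1\rho)^m . \eqno\qed
\]

\subsection{Proof of Lemma~\ref{lem:local}}

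Write $k=|x_B|$. Summing (ii) over the sets of size $i$ gives
\begin{equation}\label{eq:summed}
\binom ki\bigl(f+\Lambda(k-i)\bigr)\in\cC_s\qquad\text{for }0\le i<m .
\end{equation}
Let $\kappa=\lceil\log_2(2\Lambda/\lambda)\rceil\ge1$ and $M=\min\{n,m+\kappa\}$. For $0\le i<m$ define
\[
\psi_i(k)=\binom ki\,\Phi_M(k-i)^6\prod_{a=i+1}^M\Bigl(\frac{k-a}{a-i}\Bigr)^2,
\]
and put
\[
\tau=1-\sum_{i<m}\psi_i,\qquad Y=\lambda(k-m)\tau-\Lambda\sum_{i<m}(k-i)\psi_i .
\]
These polynomials have degree $O(\sqrt{nM})$, and
\begin{equation}\label{eq:partition}
f=\sum_{i<m}\psi_i\cdot\bigl(f+\Lambda(k-i)\bigr)+\tau\cdot\bigl(f-\lambda(k-m)\bigr)+Y .
\end{equation}
Each $\psi_i$ is $\binom ki$ times a square, so the first sum lies in $\cC_{s+O(\sqrt{nM})}$ by~\eqref{eq:summed}. By (i), it remains to show that $\tau$ and $Y$ are sums of squares of degree $O(\sqrt{nM})$. This follows from Theorem~\ref{thm:main}(a) once we check that both are nonnegative on $\{0,\dots,M\}$ and on $[M+1,n]$.

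On $\{0,\dots,M\}$ the polynomial $\psi_i$ is the indicator of the point $i$. Hence $\tau=Y=0$ at the integers $k<m$, while $\tau=1$ and $Y=\lambda(k-m)$ at the integers $m\le k\le M$.

Now let $k\in[M+1,n]$ be real. Then $M=m+\kappa$ and $u=k-i\ge\kappa\ge1$. Both $\binom ki=\prod_{r=1}^i(1+u/r)$ and $\prod_{a=i+1}^M|k-a|/(a-i)=\prod_{r=1}^{M-i}|1-u/r|$ are at most $\beta_M(u)$. Therefore $0\le\psi_i(k)\le\beta_M(u)^{-3}$. Moreover $\beta_M(u)\ge\max\{u,M+1,2^\kappa\}$, so
\[
\sum_{i<m}\psi_i(k)\le\sum_{i<m}(k-i)\psi_i(k)\le\frac m{M+1}\,2^{-\kappa}\le\frac\lambda{2\Lambda}\le\frac12 .
\]
Thus $\tau(k)\ge\frac12$ and $Y(k)\ge\lambda/2-\lambda/2=0$. \qed

\subsection{Further results}\label{sec:further}

An inequality $c\cdot x\ge c_0$ with $c\ge0$ and $c_0>0$ has \emph{pitch} $m$ if $m$ is the least number such that the $m$ smallest positive coefficients sum to at least $c_0$. For set cover, the valid inequalities of bounded pitch are captured by the operator of Bienstock and Zuckerberg~\cite{BZ04} and by Mastrolilli's variant of SoS with a non-standard basis~\cite{Mas}. Lemma~\ref{lem:local} gives their cost in the standard hierarchy.

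\begin{theorem}\label{thm:pitch}
Let $K$ be defined by linear inequalities $a_i\cdot x\ge b_i$ with $a_i\in[0,1]^n$. Suppose that every $0/1$ point outside $K$ violates one of them by at least $\delta\in(0,1]$. If $c\cdot x\ge c_0$ has pitch $m$ and is valid for $K\cap\{0,1\}^n$, then $c\cdot x-c_0\in\cC_t$ for some $t=O\bigl(\sqrt{n(m+\log(1/\delta))}\bigr)$.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:local} to $f=c\cdot x-c_0$. Let $B$ be the support of $c$, let $\lambda$ be the $m$-th smallest positive coefficient, and let $\Lambda=m\lambda/\delta\ge c_0/\delta$. At a $0/1$ point, $c\cdot x$ is at least the sum of the $|x_B|$ smallest positive coefficients. This sum is at least $c_0+\lambda(|x_B|-m)$, which gives (i).

For (ii) let $S\subseteq B$ and $|S|<m$. If $c(S)\ge c_0$, then already $x^Sf\in\Sigma_m$. Otherwise the point $y=\mathbf 1_{S\cup(N\setminus B)}$ lies outside $K$, so $a_i\cdot y\le b_i-\delta$ for some $i$. On the cube we have $a_i\cdot x\le a_i\cdot y+|x_{B\setminus S}|$. Hence $|x_{B\setminus S}|-\delta\in\cC_0$, and so $f+\Lambda|x_{B\setminus S}|\in\cC_0$. Thus (ii) holds with $s=m$.
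\end{proof}

For set cover $\delta=1$, and the resulting bound $O(\sqrt{nm})$ is optimal. Indeed, for $1\le m\le n/(8C_1)$ consider the constraints $|x_{N\setminus A}|\ge1$ for all $|A|=m$. They are among the constraints of the instances in Lemma~\ref{lem:lower}. As in~\eqref{eq:sqrtnm}, deriving the inequality $|x|\ge m+1$ from them takes $\Omega(\sqrt{nm})$ rounds. The case $m=1$ gives the following.

\begin{corollary}
The set cover instance $\min\{|x|:|x_{N\setminus\{j\}}|\ge1\text{ for all }j\}$ of~\cite{BZ04} and the \textsc{Min-Knapsack} instance of~\cite{KLM} both have rank $\Theta(\sqrt n)$.
\end{corollary}

We finish with the knapsack constraint alone. The case $q\ge n/2$ of the next theorem and the lower bound in terms of $\delta$ are due to~\cite{KSZ} (see also~\cite{Kur19}); we include the short arguments for completeness. The new parts are the upper bound and the lower bound $\Omega(\sqrt{n(m+1)})$ for $q<n/2$.

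\begin{theorem}\label{thm:mk}
Let $q=m+\delta$, where $0\le m<n$ is an integer and $0<\delta<1$. The rank of $\min\{|x|:|x|\ge q\}$ is
\[
\Theta\Bigl(\min\Bigl\{n-m,\ \sqrt{n\bigl(m+1+\log(1/\delta)\bigr)}\Bigr\}\Bigr).
\]
\end{theorem}
\begin{proof}
\emph{Upper bound.} Theorem~\ref{thm:pitch} gives the second term of the minimum. For the first, put $y=n-|x|$, $r=n-m-1$ and $Z=\ff y{r+1}\in\Sigma_{r+1}$. Since $-\delta Z=Z\,(|x|-q)+\ff y{r+2}$, we have $\pm Z\in\cC_{r+1}$. Let $\ell_0,\dots,\ell_r$ be the Lagrange basis for the nodes $0,\dots,r$. Then
\[
|x|-m-1=r-y=\sum_{i=0}^r(r-i)\ell_i(y)^2+Z\,V(y)
\]
for some $V$ of degree at most $r$. As $4V=(V+1)^2-(V-1)^2$, this lies in $\cC_{2r+1}$.

\emph{Lower bound.} Let $t$ be the rank. Independent bits with mean $q/n$ form a solution at level $0$, so $t\ge1$. We may assume $2t+2\le n$. By~\eqref{eq:duality} and symmetrization, for every $\gamma\in(q,m+1)$ there is a polynomial identity
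\[
k-\gamma=S_0(k)+(k-q)S_1(k),\qquad S_0\in\cU_{t+1},\quad S_1\in\cU_t .
\]
For integers $k\in[m+1,n]$ it gives $S_0(k)\le k$ and $0\le S_1(k)\le1$. It also gives $S_0(q)=q-\gamma<0$. By~\eqref{eq:blek}, $S_0$ is nonnegative on $[t,n-t]$, so $t>\min\{q,n-q\}$. If $q\ge n/2$, this means $t\ge n-m$ and we are done.

Let $q<n/2$, $j=m+1$ and $\rho=(t+1)^2/(nj)$. If $\rho\le1/64$, then Lemma~\ref{lem:extra}(b) with $a=1$ gives $\gamma-q\le(j-q)(C_0^2\rho)^j$. Letting $\gamma\to j$ shows that $C_0^2\rho\ge1$. In either case $t=\Omega(\sqrt{n(m+1)})$.

Finally, take $\gamma\ge m+\frac12$. The identity at $k=m$ gives $S_1(m)\ge1/(2\delta)$. Put $n'=n-m-1$. If $2t>n'$, then $t\ge(n-m)/2$. Otherwise $n'\ge n/3$, and~\eqref{eq:growth} applied to $S_1(m+1+\cdot)$ with $y=1$ gives $\log(1/\delta)=O(1+t^2/n)$. Since $t=\Omega(\sqrt n)$, we conclude that $t=\Omega(\sqrt{n\log(1/\delta)})$.
\end{proof}

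\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first derive the theorem from Lemmas~\ref{lem:damp} and~\ref{lem:extra}, and then prove these lemmas.

\subsection{Proof of part (a)}

If $m>n/4$, then $t\ge n$ and the claim is trivial. So let $m\le n/4$ and $P\ne0$.

\paragraph{Reduction to integer roots.} Let $(a_i,b_i)$ be the maximal open subintervals of $[0,n]$ on which $P<0$. Their endpoints are roots of $P$, and an endpoint shared by two of them is a root of even multiplicity. Hence
\[
P=R\prod_i(k-a_i)(k-b_i)
\]
for a polynomial $R$ that is nonnegative on $[0,n]$. Each $[a_i,b_i]$ lies in some $[j-1,j]$ with $j\le m$ or $j\ge n-m+1$. For $a\in[j-1,j]$, the polynomial $k-a$ is a convex combination of $k-j+1$ and $k-j$. So $(k-a_i)(k-b_i)$ is a nonnegative combination of $(k-j+1)^2$, $(k-j)^2$ and $Q_j$.

Expand the product and absorb all squares into $R$. This writes $P$ as a sum of terms
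\[
R'(k)\,F_J(k)\,F_{J'}(n-k),\qquad F_J=\prod_{j\in J}Q_j,\qquad J,J'\subseteq\{1,\dots,m\},
\]
where $R'\ge0$ on $[0,n]$ and $\deg R'\le\deg P$. Lemma~\ref{lem:zeros} handles $R'$ in degree $\frac12\deg P+1$, and $\Sigma_t$ is invariant under $x\mapsto\mathbf 1_N-x$. It therefore suffices to prove
\begin{equation}\label{eq:FJ}
F_J(|x|)\in\Sigma_{17.5\sqrt{nm}}\qquad\text{for all }J\subseteq\{1,\dots,m\}.
\end{equation}

\paragraph{Damped interpolation.} Write $F=F_J=\prod_{a=0}^m(k-a)^{e_a}$, where $e_a\in\{0,1,2\}$. This polynomial is nonnegative at the integers. Let $\ell_0,\dots,\ell_m$ be the Lagrange basis for the nodes $0,\dots,m$, and put
\[
H(k)=\sum_{i=0}^mF(i)\,\ell_i(k)^2\,\Phi_m(k-i)^8 .
\]
Then $H$ is a sum of squares of polynomials of degree at most $m+16\sqrt{nm}$, and $F-H$ vanishes at $0,\dots,m$. We claim that $H\le F$ on $[m+1,n]$.

Fix a real $k\in[m+1,n]$ and an index $i$. Put $u=k-i\ge1$ and $\beta=\beta_m(u)\ge m+1$. Each value $|i-a|$ occurs for at most two nodes $a$, so
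\[
|\ell_i(k)|\le\prod_{a\ne i}\Bigl(1+\frac u{|i-a|}\Bigr)\le\beta^2 .
\]
Next, $|i-a|/(k-a)$ is at most $1$ for $a\le i$, and at most $u/(m+1-a)$ for $i<a\le m$. Hence
\[
\frac{F(i)}{F(k)}\le\prod_{a=i+1}^m\Bigl(1+\frac u{m+1-a}\Bigr)^2\le\beta^2 .
\]
By Lemma~\ref{lem:damp}, the $i$-th term of $H(k)$ is at most $F(k)\beta^{2+4-8}\le F(k)/(m+1)^2$. Summing over $i$ proves the claim.

Lemma~\ref{lem:zeros} with $h=m+1$ now shows that $F-H$ is a sum of squares on the hypercube, of degree at most $16\sqrt{nm}+\frac32(m+1)$. Since $\frac32(m+1)\le3m\le\frac32\sqrt{nm}$, this proves~\eqref{eq:FJ}. \qed

\subsection{Proof of part (b)}

Take $C=64C_0$. Assume $\|P\|=1$ and write $P$ as in~\eqref{eq:blek}. We show that $\sum_{i>m}G_i\ge-\rho^{m+1}$ on $[0,n]$. Then $\rho^{m+1}+\sum_{i>m}G_i$ is a test polynomial of order $0$, and the claim follows.

The form of~\eqref{eq:blek} is preserved by $k\mapsto n-k$, so it suffices to consider $\omega\in[0,n/2]$. Put $h=\max\{m,\lceil\omega\rceil\}+1$. The terms $G_i$ with $m<i<h$ have $i\le\lceil\omega\rceil$, so they are nonnegative at $\omega$. The remaining sum $G=\sum_{i\ge h}G_i$ vanishes at $0,\dots,h-1$, and $0\le G\le1$ on $\{0,\dots,n\}$. We have $t^2/(nh)\le\rho/C\le1/64$ and $|\ff\omega h|\le h^h$. Lemma~\ref{lem:extra}(a) with $a=0$ gives
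\[
|G(\omega)|\le(C_0\rho/C)^h\le\rho^{m+1}. \eqno\qed
\]

\subsection{The univariate estimates}

\begin{proof}[Proof of Lemma~\ref{lem:damp}]
Let $d=\lceil2\sqrt{n/r}\rceil\ge2$ and
\[
A=\frac r{\cos(\pi/(2d))-\cos(\pi/d)},\qquad E(u)=-T_d\Bigl(\cos\frac\pi d-\frac uA\Bigr).
\]
The denominator of $A$ is at most $3\pi^2/(8d^2)\le4/d^2$, so $A\ge n$. For $u\in[0,n]$ the argument of $T_d$ therefore lies in $[-1,1]$, and $|E(u)|\le1$. Moreover $E(0)=1$ and $E(-r)=0$. Thus $D_r(u)=E(u)/(1+u/r)$ is a polynomial of degree $d-1\le2\sqrt{n/r}$ with the required properties. The degree of $\Phi_M$ is at most $\sum_{r=1}^M2\sqrt{n/r}\le4\sqrt{nM}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extra}]
(a) The bound is nondecreasing in $\rho$, so assume $\rho=t^2/(nh)$. Assume also $h\le2t$, since otherwise $G=0$. Then $t^2\le nh/64\le nt/32$, so $t\le n/32$. The integer $R=\lceil h/(16\rho)\rceil$ satisfies
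\[
4h\le R\le\frac h{8\rho}=\frac{nh^2}{8t^2}\le\frac n2 .
\]
Write $G=\ff khV$. For integers $k\in[R,n]$ we have $\ff kh\ge(k/2)^h$, and hence
\[
|V(k)|\le2^hk^{a-h}\le32^h(\rho/h)^{h-a}.
\]
Apply~\eqref{eq:growth} to a multiple of $V(R+\cdot)$, with $d=2t$, $n'=n-R\ge n/2$ and $y=R-\omega$. Here $d^2/n'\le8\rho h\le h$ and $2d\sqrt{y/n'}\le4t\sqrt{2R/n}\le2h$. This proves (a) with $C_0=32\alpha_1e^{\alpha_2+2}$.

(b) The hypothesis gives $t\le n/8$, so we may write $P$ as in~\eqref{eq:blek}. The terms $G_i$ with $i\le j$ are nonnegative at $\omega$. The sum $G$ of the other terms vanishes at $0,\dots,j$, and $0\le G\le P$ on $\{0,\dots,n\}$. Apply (a) to $G$ with $h=j+1$. Since $|\ff\omega{j+1}|\le(j-\omega)\,j!$ and $j!\le(j+1)^{j-1}\le(j+1)^{j+1-a}$, we obtain
\[
P(\omega)\ge G(\omega)\ge-(j-\omega)\,C_0^{j+1}\rho^{j+1-a}.\qedhere
\]
\end{proof}

\end{document}
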